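\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{main}{Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The frequency of 0 for signed expansions]{The Takagi function, optimal regularity and the frequency of 0 for signed expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajani and Kalle proved that the frequency of the digit 0 in typical signed binary expansions generated by the symmetric doubling maps is continuous in the parameter, and they located its maximum. We show that this function is a linear interpolation of the Takagi function, and we give a closed formula for its analogue in every integer base $N$. It is absolutely continuous, and its derivative belongs to $L^p$ precisely when $p<2$. We determine the asymptotics of the tail of the derivative and of the modulus of continuity. The maximum is $\frac2{N+1}$, it is attained on an interval only for $N=2$, and we bound the distance to it from both sides with the best constants. Finally, for every real base $\beta>1$ and almost every parameter, we prove that the frequency is differentiable if and only if the map has matching. In particular it is differentiable almost nowhere when $\beta$ is not an algebraic integer.
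\end{abstract}

\section{Introduction}
When digits of both signs are allowed, a number has many expansions $\sum_{n\ge1}d_n\beta^{-n}$ in a given base $\beta$, and this freedom can be used to make many of the digits vanish. The question comes from computer arithmetic and cryptography, where every zero saves an operation. In an integer base $N$, representations of minimal weight have on average a proportion $\frac2{N+1}$ of zeros; see \cite{Rei60,CL73,AW93}, and see \cite{FS08} for Pisot bases. Following \cite{DKL06}, Dajani and Kalle \cite{DK20} studied the binary case through a family of interval maps, and asked how the frequency of 0 varies over the family. We answer this with a closed formula and sharp estimates in all integer bases, and we examine what remains true in real bases.

\vskip .2cm
Let $\beta>1$ and $1\le\eta\le\min\{\beta,2\}$. For $y\in[-1,1]$ put $S_\eta(y)=\beta y-d\eta$, where $d$ is the integer of least absolute value for which the result lies in $[-1,1]$. For $\beta=2$ these are the \emph{symmetric doubling maps} of \cite{DK20}, and for the golden mean they are the \emph{symmetric golden maps} of \cite{DS23}. The formulas are simpler after dividing by $\eta$, so our parameter will be
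\[ x=\frac1\eta\in X_\beta:=\Big[\max\Big\{\frac1\beta,\frac12\Big\},1\Big]. \]
Let $d_x(z)$ be the integer $d$ of least absolute value with $|\beta z-d|\le x$. Then $S_\eta$ is conjugate to
\[ R_x:[-x,x]\to[-x,x],\qquad R_x(z)=\beta z-d_x(z), \]
which produces the expansion $z=\sum_{n\ge1}d_x(R_x^{n-1}z)\beta^{-n}$. The digit 0 has the same frequency $F_\beta(x)$ in the expansions of Lebesgue almost all $z$, and we call $F_\beta$ the \emph{frequency function}. The map $R_x$ has \emph{matching} if its \emph{matching index}
\[ m(x)=\inf\{n\ge1\,:\,R_x^n(x)=R_x^n(x-1)\} \]
is finite. We write $\N$ for the set of parameters without matching. For integer bases $\N$ is closed, and the components of its complement are the \emph{matching intervals}.

\vskip .2cm
The main results of \cite{DK20} concern $\beta=2$. They say that $\N$ is a null set of full Hausdorff dimension, that $F_2$ is continuous and has an explicit affine expression on each matching interval, and that $F_2\le\frac23$ with equality exactly for $\eta\in[\frac65,\frac32]$. Dajani and Sanderson \cite{DS23} obtained almost everywhere matching, continuity and the maximal frequency for the golden mean, and a random version of the binary family was treated in \cite{DKM21}.

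Our first result is a single formula valid at all parameters. Let $\|u\|$ be the distance from $u$ to $\mathbb Z$, and let $\tau(u)=\sum_{n\ge0}2^{-n}\|2^nu\|$ be the Takagi function (see the survey \cite{Lag12}).

\begin{main}\label{t:formula}
Let $\beta=N\ge2$ be an integer and $x\in[\frac12,1]$. Then $m=m(x)=\inf\{n\ge1:\|N^nx\|<1-x\}$ and, with the convention $N^{-\infty}=0$,
\begin{equation}\label{q:formula}
F_N(x)=\frac xN+\frac{1-N^{-1}}{1-N^{-m}}\sum_{0\le n<m}\frac1{N^n}\min\Big\{\frac xN,\|N^nx\|\Big\}.
\end{equation}
The function $F_N$ is affine on the closure of each matching interval. For $N=2$ we have
\[ F_2(x)=\tau\Big(\frac x2\Big)\qquad\text{for all }x\in\N\cup\Big\{\frac12\Big\}. \]
Thus $F_2$ is the linear interpolation of $\tau(\frac x2)$ from this set.
\end{main}

The Takagi function is nowhere differentiable, and $\N$ has full dimension in base 2. Nevertheless the interpolation is absolutely continuous, and its regularity can be given exactly. Lebesgue measure is denoted by $\lambda$.

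\begin{main}\label{t:reg}
Let $N\ge2$ be an integer.
\begin{itemize}
\item[(i)] $F_N$ is absolutely continuous on $[\frac12,1]$.
\item[(ii)] As $y\to\infty$,
\[ \lambda\{x:|F_N'(x)|>y\}\sim\frac{N-1}{N^2}\,\frac1{y^2}\qquad\text{and}\qquad\lambda\{x:m(x)>y\}\sim\frac N{2(N-1)}\,\frac1y. \]
In particular $F_N'\in L^p$ if and only if $p<2$.
\item[(iii)] As $h\downarrow0$,
\[ \sup_{|x-x'|\le h}|F_N(x)-F_N(x')|=\Big(1-\frac1N\Big)h\log_N\frac1h+O(h). \]
\end{itemize}
\end{main}

Absolute continuity and the range $p<2$ are of course unaffected by returning to the parameter $\eta$. The next theorem replaces the strict inequality of \cite{DK20} by optimal two-sided bounds, and extends it to all integer bases.

\begin{main}\label{t:max}
Let $N\ge2$ be an integer and put
\[ (x^*,c_N,C_N)=\begin{cases}\big(\frac56,\ \frac12,\ 1\big),&\text{if }N=2,\\[2pt] \big(\frac N{N+1},\ 1-\frac2N-\frac1{N^2},\ 1-\frac1N\big),&\text{if }N\ge3.\end{cases} \]
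Then $F_N(x)=\frac{2x}N$ on $[\frac12,\frac N{N+1}]$, $F_N=\frac2{N+1}$ on $[\frac N{N+1},x^*]$, and
\begin{equation}\label{q:deficit}
c_N(x-x^*)\le\frac2{N+1}-F_N(x)\le C_N(x-x^*)\qquad\text{for }x\in[x^*,1].
\end{equation}
Neither constant can be improved. For $N\ge3$ the maximum is therefore attained only at $\eta=1+\frac1N$; moreover $F_N$ is then constant on no interval. For $N=2$ the least concave majorant of $F_2$ is the polygonal line with vertices $(\frac12,\frac12)$ and
\[ \Big(1-\frac1{3\cdot2^j},\ \frac12+\frac{j+1}{6\cdot2^j}\Big),\qquad j\ge0. \]
\end{main}

It is natural to ask whether absolute continuity holds in all real bases. It does not. Matching, which has so far served as a sufficient condition for computing the frequency, is also necessary for its differentiability almost everywhere.

\begin{main}\label{t:real}
Let $\beta>1$ be real. For Lebesgue almost every $x\in X_\beta$, the function $F_\beta$ has a finite derivative at $x$ if and only if $R_x$ has matching. If $\beta$ is not an algebraic integer, then $F_\beta$ is differentiable almost nowhere and has unbounded variation on every interval. In particular, for rational $\beta$ the function $F_\beta$ has bounded variation if and only if $\beta$ is an integer.
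\end{main}

For algebraic integers $\beta\notin\mathbb Z$ we do not decide when matching is typical, and we do not prove absolute continuity, not even for the golden mean.

\vskip .2cm
Several ingredients have precedents. The series for the density in Section~\ref{s:density} is of the type found by Kopf \cite{Kop90}. For $N=2$, the description of $m(x)$ and an equivalent form of \eqref{q:formula} for finite $m$ are in \cite{DK20}. The bound $\tau\le\frac23$ is due to Kahane \cite{Kah59}, and together with Theorem~\ref{t:formula} it gives a short proof of the maximality theorem of \cite{DK20}. Upper bounds of order $h\log\frac1h$ for perturbations of piecewise expanding maps go back to Keller \cite{Kel82}; see also \cite{KHK08}. Generalised Takagi functions have been used to compute parameter dependent diffusion coefficients, for instance in \cite{KK11}.

The closest relatives of Theorem~\ref{t:real} concern piecewise expanding unimodal maps. There Baladi and Smania \cite{BS08} proved differentiability of averages for families tangent to a topological class, and de Lima and Smania \cite{LS18} proved a central limit theorem for the difference quotients in transversal families. Our maps are discontinuous, and the roughness comes from the difference of two strongly dependent critical orbits. We therefore use a rigidity argument instead of a limit theorem. Working with cylinders in parameter space is standard; see for example \cite{Sch11}.

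\vskip .2cm
In the second section we express $F_\beta$ through the orbits of $x$ and $x-1$, for any real base. The third, fourth and fifth sections deal with integer bases and contain the proofs of Theorems~\ref{t:formula}, \ref{t:reg} and~\ref{t:max}. The last section proves Theorem~\ref{t:real}; apart from its final sentence it relies only on the second.

\section{The invariant density and the frequency of 0}\label{s:density}

\subsection{Preliminaries}
The formula for $R_x$ makes sense on all of $\mathbb R$ and defines an odd map, whose set of discontinuities is
\[ \mathcal C_x=\Big\{\pm\frac{x+j}\beta\,:\,j=0,1,2,\dots\Big\}. \]
At a positive discontinuity the value and the left limit are $x$, and the right limit is $x-1$. Positive numbers are mapped into $(x-1,x]$ and negative numbers into $[-x,1-x)$. The digit is 0 exactly on $[-\frac x\beta,\frac x\beta]$, and $0$ is the only point all of whose digits vanish. Put
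\[ a_n=a_n(x)=R_x^n(x),\qquad \tilde a_n=\tilde a_n(x)=R_x^n(x-1),\qquad \delta_n=\delta_n(x)=a_n-\tilde a_n. \]
Then
\begin{equation}\label{q:delta}
\delta_0=1,\qquad\delta_{n+1}=\beta\delta_n-\big(d_x(a_n)-d_x(\tilde a_n)\big).
\end{equation}
So $\delta_n$ is the value at $\beta$ of a monic polynomial with integer coefficients, and matching can occur only if $\beta$ is an algebraic integer.

We use the following standard facts on piecewise expanding interval maps with finitely many $C^2$ branches (\cite{LY78}, see also \cite{BG97}). There are finitely many ergodic absolutely continuous invariant probability measures, and their densities span the space of invariant integrable functions. Their supports are finite unions of intervals with disjoint interiors, and each contains in its interior a point where two branches meet. Each measure is equivalent to $\lambda$ on its support, and almost every orbit enters one of the supports.

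For $R_x$ it follows that each support contains a one-sided neighbourhood of $x$ or of $-x$. Hence there is either one such measure, which is symmetric, or there are two, which are exchanged by $z\mapsto-z$. In both cases they give the same mass to $[-\frac x\beta,\frac x\beta]$. By the Ergodic Theorem this mass is the almost sure frequency $F_\beta(x)$. It is less than 1, since only the orbit of $0$ stays in this interval.

\subsection{A series for the frequency}
Let $\kappa_x(z)=\max\{-\frac x\beta,\min\{z,\frac x\beta\}\}$ and set
\[ A(x)=\sum_{n\ge0}\frac{\kappa_x(a_n)-\kappa_x(\tilde a_n)}{\beta^n},\qquad B(x)=\sum_{n\ge0}\frac{\delta_n}{\beta^n}. \]
For $u\in\mathbb R$ write $G_u=\operatorname{sgn}(u)1_{(-|u|,|u|)}$.

\begin{prop}\label{p:AB}
For every $x\in X_\beta$ the even function $f_x=\sum_{n\ge0}\beta^{-n}(G_{a_n}-G_{\tilde a_n})$ is invariant for $R_x$, and $A(x)=F_\beta(x)B(x)$. If $f_x$ is not zero almost everywhere, then $B(x)\ne0$.
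\end{prop}

\begin{proof}
Let $\varphi$ be bounded, measurable and even, and let $\Theta(u)=\int_0^u\varphi$. Then
\begin{equation}\label{q:pairing}
\frac12\int\varphi f_x=\sum_{n\ge0}\beta^{-n}\big(\Theta(a_n)-\Theta(\tilde a_n)\big).
\end{equation}
On $[0,u]$ the map $R_x$ jumps $d_x(u)$ times from $x$ to $x-1$, so
\[ \int_0^u\varphi\circ R_x=\frac1\beta\Big(\Theta(R_xu)+d_x(u)\big(\Theta(x)-\Theta(x-1)\big)\Big). \]
Both sides are odd in $u$, so this holds for negative $u$ as well. Apply \eqref{q:pairing} to the even function $\varphi\circ R_x$ and use $\sum_{n\ge0}\beta^{-n-1}(d_x(a_n)-d_x(\tilde a_n))=a_0-\tilde a_0=1$. This gives $\int(\varphi\circ R_x)f_x=\int\varphi f_x$. For odd $\varphi$ both integrals vanish, so $f_x$ is invariant.

Being even, $f_x$ is a multiple of the sum of the ergodic densities. The remaining statements follow from \eqref{q:pairing} with $\varphi=1_{[-x/\beta,x/\beta]}$ and with $\varphi=1$.
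\end{proof}

\section{Matching intervals in integer bases}\label{s:integer}
In this section and the next two, $\beta=N\ge2$ is an integer and $F=F_N$. We write $\{u\}$ for the fractional part of $u$.

\begin{lemma}\label{l:hole}
The expression for $m(x)$ in Theorem~\ref{t:formula} and formula \eqref{q:formula} hold.
\end{lemma}

\begin{proof}
If $x=1$, then $a_n=1$ and $\tilde a_n=0$ for all $n$. So $m=\infty$ and $F(1)=\frac1N$, as claimed.

Let $x<1$ and suppose that $\delta_n=1$. Then $a_n>0>\tilde a_n$, so $a_{n+1}$ and $\tilde a_{n+1}$ are the representatives of $N^{n+1}x$ modulo 1 in $(x-1,x]$ and in $[-x,1-x)$, respectively. They coincide if $\|N^{n+1}x\|<1-x$. Otherwise they are $\{N^{n+1}x\}$ and $\{N^{n+1}x\}-1$. This proves the expression for $m$. For $n<m$ we get $\delta_n=1$ and, since $\frac xN\le\frac12$,
\[ \kappa_x(a_n)-\kappa_x(\tilde a_n)=\min\Big\{\frac xN,a_n\Big\}+\min\Big\{\frac xN,1-a_n\Big\}=\frac xN+\min\Big\{\frac xN,\|N^nx\|\Big\}. \]
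Now apply Proposition~\ref{p:AB}.
\end{proof}

\begin{remark}{\rm
All terms of $f_x$ are non-negative here, so no jumps cancel. Hence $f_x$ is a step function if and only if $R_x$ has matching or $x$ is rational.
}\end{remark}

For $u\in[0,1)$ with base $N$ digits $b_1,b_2,\ldots\in\{0,\dots,N-1\}$, put
\[ W_n(u)=\#\{j\le n:b_j=0\}-\#\{j\le n:b_j=N-1\}. \]

\begin{prop}\label{p:interval}
The set $\N$ is closed. On each matching interval $J$ the index $m$ is constant, $|J|\le N^{-m}$, and $F$ is affine on $\overline J$ with slope
\begin{equation}\label{q:slope}
F'(x)=\frac{1-N^{-1}}{1-N^{-m}}\big(W_{m-1}(x)+\vartheta_J\big),\qquad\text{where }0<\vartheta_J<\frac2{N-1}.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{l:hole} shows that $\N$ is closed. If $\|N^nx\|=1-x$ for some $n\ge1$, then $N^nx\equiv\pm x\pmod1$ and the sequence $(\|N^jx\|)_{j\ge0}$ has period $n$. Therefore $m(x)=m<\infty$ forces $\|N^nx\|>1-x$ for $1\le n<m$, and $m$ is locally constant outside $\N$. On $J$ the number $N^mx$ stays within distance less than $\frac12$ of one integer, so $|J|\le N^{-m}$.

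Let $x\in J$ and $n\le m-2$. Since $\|N^{n+1}x\|>1-x$, the point $\{N^nx\}$ lies in one of the intervals
\[ \Big(0,\frac xN\Big),\qquad\Big(\frac1N,1-\frac1N\Big),\qquad\Big(1-\frac xN,1\Big), \]
and by continuity the case is the same throughout $J$. The digit $b_{n+1}$ of $x$ is respectively $0$, strictly between $0$ and $N-1$, or $N-1$. The $n$-th term of the sum in \eqref{q:formula} is affine with slope $1$, $N^{-n-1}$ or $-1$, respectively.

Next, $N^{m-1}x$ is at distance less than $\frac{1-x}N$ from a multiple of $\frac1N$. This multiple is not an integer, because $\|N^{m-1}x\|\ge1-x$. So $\|N^{m-1}x\|>\frac xN$, and the last term has slope $N^{-m}$. Writing $\frac1N=\frac{1-N^{-1}}{1-N^{-m}}\sum_{n<m}N^{-n-1}$, we obtain \eqref{q:slope} with $\vartheta_J=\sum_{n<m}e_nN^{-n-1}$ and $e_n\in\{1,2\}$.

Finally, let $e\in\N$ be an endpoint of $J$. By continuity $\|N^me\|\le1-e$, and equality holds because $e\in\N$. So $(\|N^je\|)_j$ has period $m$, and \eqref{q:formula} gives the same value at $e$ whether it is used with $m$ or with $\infty$. Thus $F$ is affine on $\overline J$.
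\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Only the statement on $N=2$ remains. Let $x\in\N$. If $\|2^nx\|>\frac x2$ for some $n\ge0$, then $\|2^{n+1}x\|=1-2\|2^nx\|<1-x$, which is impossible. So \eqref{q:formula} reads $F_2(x)=\frac x2+\frac12\tau(x)=\tau(\frac x2)$. Also $F_2(\frac12)=\frac12=\tau(\frac14)$.
\end{proof}

\section{The regularity of the frequency function}
Throughout this section $C$ and $c$ denote positive constants that depend only on $N$.

\subsection{The modulus of continuity}
\begin{proof}[Proof of Theorem~\ref{t:reg}(iii)]
Let $x<x'$ and $h=x'-x$. We claim that
\begin{equation}\label{q:modulus}
|F(x')-F(x)|\le\Big(1-\frac1N\Big)h\log_N\frac1h+Ch.
\end{equation}
Suppose first that $x,x'\in\N$. The $n$-th term of the sum in \eqref{q:formula} is 1-Lipschitz and takes values in $[0,N^{-n}]$. The left side of \eqref{q:modulus} is then at most $\frac hN+(1-\frac1N)\sum_n\min\{h,N^{-n}\}$, which suffices. If $x$ and $x'$ lie in the closure of one matching interval, then $m\le\log_N\frac1h$, and \eqref{q:slope} gives $|F'|\le(1-\frac1N)m+C$. In general $[x,x']$ is the union of at most three intervals of these two kinds. Their lengths satisfy $\sum h_i\log\frac1{h_i}\le h\log\frac3h$, and \eqref{q:modulus} follows.

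For the lower bound take $x=1-h$. Every $n\ge0$ with $N^nh\le\frac1{2N}$ satisfies $n<m(x)$, and the corresponding term of the sum in \eqref{q:formula} equals $h$. Hence $F(1-h)-F(1)\ge(1-\frac1N)h\log_N\frac1h-Ch$.
\end{proof}

\subsection{The digits before matching}
We now use the variable $\eps=1-x\in(0,\frac12]$, so that $m=\inf\{n\ge1:\|N^n\eps\|<\eps\}$. When $m<\infty$, put $W=W_m(\eps)$. Apart from countably many $x$ we have $W_n(x)=-W_n(\eps)$ for all $n$, so \eqref{q:slope} gives
\begin{equation}\label{q:FW}
|F'(1-\eps)|=\Big(1-\frac1N\Big)|W|+O(1).
\end{equation}
The derivative is thus essentially a random walk, stopped when an orbit first falls into a hole of radius $\eps$. Let $I_j=[N^{-j},N^{1-j})\cap(0,\frac12]$ for $j\ge1$.

\begin{lemma}\label{l:tails}
For $j\ge1$ and $n\ge0$, the set $\{\eps\in I_j:m>j+n\}$ is covered by intervals of length $N^{-j-n}$ whose total length is at most $CN^{-j}\exp(-cnN^{-j})$. In particular $\lambda(\N)=0$. For $w\ge2j$,
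\[ \lambda\{\eps\in I_j:|W|>w\}\le CN^{-j}\exp(-cwN^{-j/2}). \]
\end{lemma}

\begin{proof}
For $\eps$ uniformly distributed in $[N^{-j},N^{1-j})$, the digits after position $j$ are independent and uniform. If those in positions $i+1,\dots,i+j$ vanish, then $\{N^i\eps\}<N^{-j}\le\eps$, so $m\le i$. The expected waiting time for $j$ consecutive zeros is $N+\dots+N^j\le2N^j$. By Markov's inequality, a block of $4N^j$ digits contains such a run with probability at least $\frac12$. So the positions $j+1,\dots,j+n$ contain no such run with probability at most $2^{-\lfloor n/(4N^j)\rfloor}$. This is the first statement.

If $m\le j+n$ and $|W|>w\ge2j$, then $\max_{i\le n}|W_{j+i}-W_j|>\frac w2$. By Hoeffding's maximal inequality this has probability at most $2\exp(-w^2/8n)$. Choose $n=\lceil wN^{j/2}\rceil$ and add the two bounds.
\end{proof}

The exact constants come from the next lemma. The factor $1-\frac1N$ in it is the familiar correction for a hole around a fixed point; see for instance \cite{KL09}. Put $r=2(1-\frac1N)$.

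\begin{lemma}\label{l:laplace}
Let $u$ be uniformly distributed in $[0,1)$ and let $T=\min\{n\ge0:\|N^nu\|<\rho\}$. Suppose that $\rho\downarrow0$ through values $\rho\in N^{-k}\mathbb Z$ with $k=O(\log\frac1\rho)$. Then, uniformly in $s\ge0$,
\[ \Prob(\rho T>s)\to e^{-rs}\qquad\text{and}\qquad\Prob\big(\sqrt\rho\,|W_T(u)|>s\big)\to e^{-s\sqrt{2(N-1)}}. \]
\end{lemma}

\begin{proof}
Let $L=\lfloor\rho^{-1/4}\rfloor$. Let $E_i$ be the event that $\|N^nu\|<\rho$ for some $n$ with $iL\le n\le(i+1)L-k$. Up to a null set, $E_i$ depends only on the digits in positions $iL+1,\dots,(i+1)L$. So the $E_i$ are independent, with a common probability $q$.

The event $E_0$ is the union of $\{\|u\|<\rho\}$ and the events
\[ H_n=\{\|N^nu\|<\rho\le\|N^{n-1}u\|\},\qquad1\le n\le L-k. \]
For small $\rho$ we have $\Prob(H_n)=2\rho-\frac{2\rho}N=r\rho$. On $H_n\cap H_{n+l}$, the representative of $N^nu$ in $(-\rho,\rho)$ is within $\rho N^{-l}$ of a non-zero multiple of $N^{-l}$. At most $4\rho N^l$ multiples are possible, so $\Prob(H_n\cap H_{n+l})\le8\rho^2$. Bonferroni's inequalities give $q\sim r\rho L$.

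Let $M$ be the first $i\ge0$ for which $E_i$ occurs. It is geometrically distributed, so $\rho LM$ converges in law to an exponential variable with rate $r$. Clearly $T\le(M+1)L$. If $T<ML$, then $T$ is one of the last $k$ times in a block of length $L$. Hence, for every $t>0$,
\[ \Prob(T<ML)\le\Prob(\rho LM>t)+\frac t{\rho L}\cdot k\cdot2\rho, \]
which shows that $\Prob(T<ML)\to0$. So with probability tending to 1, both $|T-ML|$ and $|W_T-W_{ML}|$ are at most $L=o(\rho^{-1/2})$. This proves the first limit, and reduces the second to the corresponding limit for $W_{ML}$.

Fix $\theta\in\mathbb R$ and let $\chi=\E[e^{i\theta\sqrt\rho W_L};E_0^c]$. Since $\sqrt\rho\,|W_L|\le\sqrt\rho L\to0$,
\[ \chi=\Big(1-\frac2N\big(1-\cos(\theta\sqrt\rho)\big)\Big)^L-q(1+o(1))=1-\rho L\Big(\frac{\theta^2}N+r+o(1)\Big). \]
By independence of the blocks,
\[ \E e^{i\theta\sqrt\rho W_{ML}}=\frac q{1-\chi}\longrightarrow\Big(1+\frac{\theta^2}{2(N-1)}\Big)^{-1}. \]
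This is the characteristic function of the Laplace distribution with the stated tails. The convergence is uniform in $s$ because both limit laws are continuous.
\end{proof}

\subsection{The distribution of the derivative and absolute continuity}
\begin{proof}[Proof of Theorem~\ref{t:reg}(ii)]
By \eqref{q:FW} it suffices to show that, as $\sigma\downarrow0$,
\begin{equation}\label{q:goal}
\lambda\{m>\sigma^{-1}\}\sim\frac\sigma r\qquad\text{and}\qquad\lambda\{|W|>\sigma^{-1/2}\}\sim\frac\sigma{N-1}.
\end{equation}
Fix $0<\alpha<K$. The range $\eps<\alpha\sigma$ contributes at most $\alpha\sigma$ to each measure. The sets $I_j$ that meet the range $\eps>K\sigma$ have $j=O(\log\frac1\sigma)$ and $s_j:=N^{-j}/\sigma>K/N$. By Lemma~\ref{l:tails} they contribute at most
\[ C\sigma\sum_{s_j>K/N}s_j\big(e^{-cs_j}+e^{-c\sqrt{s_j}}\big) \]
for small $\sigma$. The $s_j$ form a geometric progression, so the sum tends to 0 as $K\to\infty$, uniformly in $\sigma$.

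It remains to treat $\eps\in[\alpha\sigma,K\sigma]$. Put $k=\lceil2\log_N\frac1\sigma\rceil$. We first discard the parameters that match early. The inequality $\|N^n\eps\|<\eps$ means that $\eps\in(\frac l{N^n+1},\frac l{N^n-1})$ for some integer $l\ge1$. Summing the lengths over $l\le K\sigma(N^n+1)$ gives
\[ \lambda\{\eps\le K\sigma:\|N^n\eps\|<\eps\}\le2(K\sigma)^2\,\frac{N^n+1}{N^n-1}\le6(K\sigma)^2. \]
So $m>k$ outside a set of measure $O(k\sigma^2)=o(\sigma)$.

Up to a set of measure $O(\sigma^2)$, the range $[\alpha\sigma,K\sigma]$ is a union of intervals $[\rho,\rho+N^{-k})$ with $\rho\in N^{-k}\mathbb Z$. On each of them $u=\{N^k\eps\}$ is uniformly distributed; let $T$ be as in Lemma~\ref{l:laplace}. If $m>k$, then $m=k+T$ unless $\|N^nu\|\in[\rho,\rho+N^{-k})$ for some $n<T$. This exception has probability at most
\[ \Prob(T>\sigma^{-3/2})+2\lceil\sigma^{-3/2}\rceil N^{-k}, \]
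which tends to 0 uniformly in $\rho$. Thus, outside a set of measure $o(\sigma)$, we have $m=T+k$ and $|W-W_T(u)|\le k$. Apply Lemma~\ref{l:laplace} on each interval, writing $\rho=s\sigma$, and sum. The contributions of $[\alpha\sigma,K\sigma]$ to the two measures in \eqref{q:goal} are
\[ \sigma\int_\alpha^Ke^{-rs}\,ds+o(\sigma)\qquad\text{and}\qquad\sigma\int_\alpha^Ke^{-\sqrt{2(N-1)s}}\,ds+o(\sigma). \]
Letting $\alpha\to0$ and $K\to\infty$ proves \eqref{q:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}(i)]
By Lemma~\ref{l:tails} and \eqref{q:modulus}, the image under $F$ of $\{x\in\N:1-x\in I_j\}$ has measure at most $C(j+n)N^{-j}\exp(-cnN^{-j})$ for every $n$. Letting $n\to\infty$ gives $\lambda(F(\N))=0$. As $F$ is continuous and is affine on each matching interval, for $x<x'$ we obtain
\[ |F(x')-F(x)|\le\lambda\big(F([x,x'])\big)\le\int_x^{x'}|F'|\,d\lambda. \]
By part (ii) $F'$ is integrable, so $F$ is absolutely continuous.
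\end{proof}

\section{Sharp bounds for the frequency of the digit 0}

\begin{proof}[Proof of Theorem~\ref{t:max}]
Put $\eps=1-x$ and $t=\frac xN$. By \eqref{q:formula}, $F(x)-t$ is a weighted average of the numbers $\min\{t,\|N^nx\|\}$, $n<m$, and $\|N^nx\|\ge\eps$ for these $n$. If $x\le\frac N{N+1}$, then $\eps\ge t$, and so $F(x)=2t$. For the other parameters we distinguish two cases.

\vskip .2cm
\noindent{\bf (I)} $N\ge3$. For $x\ge\frac N{N+1}$ all the averaged numbers lie in $[\eps,t]$. The first equals $\eps$ and has weight at least $1-\frac1N$. Hence
\[ t+\eps\le F(x)\le t+\Big(1-\frac1N\Big)\eps+\frac tN. \]
Both bounds are affine in $x$ and equal $\frac2{N+1}$ at $x^*$. Their slopes are $-C_N$ and $-c_N$, which proves \eqref{q:deficit}. The lower bound for $F$ is attained at $x=1$. The upper bound is attained at $\eps=\frac1{N(N-1)}<\frac1{N+1}$, where $\|N^nx\|=\frac1{N-1}>t$ for all $n\ge1$.

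In \eqref{q:slope} we now have $0<\vartheta_J<1$, so the slope on a matching interval is never zero. The matching intervals are dense, so $F$ is constant on no interval.

\vskip .2cm
\noindent{\bf (II)} $N=2$. By Theorem~\ref{t:formula}, an affine bound for $\tau(\frac x2)$ on an interval with endpoints in $\N\cup\{\frac12\}$ is also a bound for $F$ there. The points $x_j=1-\frac{2^{-j}}3$, $j\ge0$, belong to $\N$; note that $x_0=\frac23$ and $x_1=\frac56$.

Put $g(u)=\|u\|+\frac12\|2u\|$. Then $g\le\frac12$, with equality when $\|u\|\ge\frac14$. Since $\tau(u)=\sum_n4^{-n}g(4^nu)$, we get Kahane's bound $\tau\le\frac23$, and $\tau(\frac13)=\tau(\frac23)=\frac23$.

Let $x\in\N\cap[\frac23,\frac56]$ and $u_n=\|2^nt\|$. The proof of Theorem~\ref{t:formula} showed that $u_n\le t\le\frac5{12}$ for all $n$. If $u_n\in[\frac13,\frac5{12}]$, then $u_{n+1}\in[\frac16,\frac13]$ and $u_{n+2}\ge\frac13$. So $u_{2n}\ge\frac13$ for all $n$, and $\tau(t)=\frac23$. By interpolation $F=\frac23$ on $[\frac23,\frac56]$.

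For $j\ge1$ we have
\[ \tau(\eps)=\sum_{n<j}2^{-n}\|2^n\eps\|+2^{-j}\tau(2^j\eps)\le j\eps+\frac23\,2^{-j}, \]
with equality for $\eps=1-x_{j-1}$ and for $\eps=1-x_j$. As $\tau(\frac x2)=\frac x2+\frac12\tau(\eps)$, it follows that
\[ F(x)\le\frac12+\frac{j-1}2(1-x)+\frac{2^{-j}}3\qquad\text{on }\Big[\frac12,1\Big], \]
with equality at $x_{j-1}$ and $x_j$. So the polygonal line in the theorem, which is concave, lies above the graph of $F$ and has its vertices on it. It is therefore the least concave majorant. The case $j=2$ is the first inequality in \eqref{q:deficit}, with equality at $x_2=\frac{11}{12}$.

For the second inequality let $\Delta(w)=\tau(w)-2w$ on $[0,\frac13]$. On $[0,\frac14]$ the first two terms of $\tau$ give $\Delta\ge0$. On $[\frac14,\frac13]$ we have $\tau(w)=\frac12+\frac14\tau(4w-1)$, that is, $\Delta(w)=\frac14\Delta(4w-1)$. So $\inf\Delta\ge\min\{0,\frac14\inf\Delta\}$, and $\Delta\ge0$. For $\eps\le\frac16$ this gives $\tau(\eps)=\eps+\frac12\tau(2\eps)\ge3\eps$. Hence $F(x)\ge\frac32-x$ on $[\frac56,1]$, with equality at $x=1$.
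\end{proof}

\section{Matching and differentiability in real bases}
Now let $\beta>1$ be arbitrary and $F=F_\beta$. Call an interior point $x$ of $X_\beta$ \emph{generic} if $x\notin\mathbb Q(\beta)$. This excludes countably many parameters. Since $a_n$ and $\tilde a_n$ lie in $\beta^nx+\mathbb Z[\beta]$, for generic $x$ both orbits avoid $\mathcal C_x\cup\{0\}$, and they avoid $\pm x$ for $n\ge1$. It follows that $f_x(z)\to1$ as $z\uparrow x$, so $B(x)\ne0$ by Proposition~\ref{p:AB}.

The proof of Theorem~\ref{t:real} has three parts. At a point of differentiability, magnifying $F$ shows that a Takagi-type function agrees with one of its translates up to an affine function. This forces the two critical orbits to come very close for a definite proportion of the nearby parameters. Unless they meet, they then separate again to a small distance for which such an agreement is impossible.

\subsection{Cylinders in parameter space}
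An \emph{$n$-cylinder} is a maximal set of parameters on which the first $n$ digits of both $x$ and $x-1$ are constant. It is defined by linear inequalities, so it is an interval, possibly degenerate. On it $a_n$ and $\tilde a_n$ are affine with slope $\beta^n$, and $\delta_0,\dots,\delta_n$ are constant. In particular its length is at most $2\beta^{-n}$.

\begin{lemma}\label{l:count}
Every generic parameter lies in an open interval $U\subset X_\beta$ with the following property. There are $\gamma\in(1,\beta)$ and $C_1>0$ such that, for all $n,j\ge0$, an interval $J\subset U$ contained in an $n$-cylinder meets at most $C_1(\gamma^j+\beta^{n+j}|J|)$ of the $(n+j)$-cylinders.
\end{lemma}

\begin{proof}
Let $\bar x$ be generic, choose $K$ with $\beta^K>2$, and put $\gamma=2^{1/K}$. Choose $s<\frac12$ so small that the following holds for all $x\in U=(\bar x-s,\bar x+s)$: a point within $2s$ of one of $\pm\bar x,\pm(\bar x-1)$ has the same first $K$ digits under $R_x$ as that point has under $R_{\bar x}$.

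Consider one of the two orbits, say $(a_n)$. Let $J'\subset U$ be an interval on which its first $n$ digits are constant, with $\beta^{n+K}|J'|<s$. We claim that the next $K$ digits form at most two different strings on $J'$. Let $i<K$ be the first index, if any, for which $d_x(a_{n+i}(x))$ is not constant on $J'$. The functions $\beta a_{n+i}(x)\mp(x+l)$, $l\ge0$, are strictly increasing, differ from each other by at least 1, and vary by less than 1 on $J'$. So the digit changes exactly once. On each of the two resulting pieces, $a_{n+i+1}(x)$ stays within $2s$ of one of $\pm\bar x,\pm(\bar x-1)$. The following $K$ digits are therefore constant on each piece, which proves the claim.

Let $M_j$ be the number of strings formed on $J$ by the first $n+j$ digits of this orbit. We can divide $J$ into at most $M_j+\beta^{n+j+K}|J|/s$ intervals to which the claim applies, with $n+j$ in place of $n$. Hence
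\[ M_{j+K}\le2M_j+\frac2s\,\beta^{n+j+K}|J|,\qquad M_0=1. \]
Since $\beta^K>2$ and $M_j$ is non-decreasing, $M_j$ is at most a constant times $\gamma^j+\beta^{n+j}|J|$. Finally, the common refinement of two partitions of $J$ into intervals has at most as many elements as the two partitions together.
\end{proof}

Given such a $U$, put $c=\frac1{8C_1}$ and call an $n$-cylinder \emph{long} if its length is at least $c\beta^{-n}$. For $J$ as in the lemma,
\begin{equation}\label{q:short}
\lambda\{x\in J:\text{the $(n+j)$-cylinder of $x$ is not long}\}\le\frac{|J|}8+\beta^{-n}\Big(\frac\gamma\beta\Big)^j.
\end{equation}
Take $n=0$ and let $j\to\infty$. By Fatou's lemma, the parameters lying in long cylinders of infinitely many orders fill at least $\frac78$ of every interval $J\subset U$. By the Lebesgue Density Theorem they have full measure in $U$.

\subsection{A Takagi-type function}
In this subsection we fix a generic $x$ and write $R=R_x$. A point is \emph{finite} if some iterate of $R$ maps it to $0$. The orbit of a finite point avoids $\mathcal C_x$, because $\pm x$ are not finite.

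\begin{lemma}\label{l:dense}
The finite points are dense in $[-x,x]$.
\end{lemma}

\begin{proof}
Let $\ell$ be the supremum of the lengths of the open intervals in $(-x,x)$ without finite points. It suffices to find $q<1$ such that each such interval $J$ has $|J|\le q\ell$. If $J$ contains no discontinuity, then $R(J)$ is again such an interval, so $\beta|J|\le\ell$. Between two discontinuities there is a zero of $R$. By symmetry we may thus assume that $J$ contains exactly one discontinuity, which is positive. It cuts $J$ into a left part $J_1$ and a right part $J_2$, and $\beta|J_i|\le\ell$. This settles the case $\beta>2$.

Let $\beta\le2$. Then $x>\frac1\beta$, and the only discontinuities in $(-x,x)$ are $\pm\frac x\beta$. The interval $R(J_1)$ ends at $x$ and avoids the finite point $\frac1\beta$. So it contains no discontinuity, and $\beta^2|J_1|\le\ell$.

Let $l\ge1$ be minimal with $\beta^{-2}+\beta^{-l}<1$. We show that $\beta^l|J_2|\le\ell$, which completes the proof. We may assume $l\ge2$. Then $\beta^2-\beta-1\le0$, so $\beta^3-2\beta^2+1=(\beta-1)(\beta^2-\beta-1)\le0$ and
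\[ \frac{1-x}x<\beta-1\le1-\beta^{-2}\le\beta^{1-l}. \]
The interval $R(J_2)$ starts at $x-1$ and avoids 0. Therefore $R^i(J_2)\subset(\beta^{i-1}(x-1),0)\subset(-\frac x\beta,0)$ for $1\le i\le l-1$. None of these intervals contains a discontinuity, so $\beta^l|J_2|\le\ell$.
\end{proof}

Put $p=1-F(x)\in(0,1]$ and $\Psi(z)=\kappa_x(z)-F(x)z$, and define the bounded odd function
\[ \Phi(z)=\sum_{n\ge0}\beta^{-n}\Psi(R^nz),\qquad z\in[-x,x]. \]
It satisfies $\Phi=\Psi+\beta^{-1}\Phi\circ R$, and $\Phi(x)-\Phi(x-1)=A(x)-F(x)B(x)=0$. It is continuous at every point whose orbit avoids $\mathcal C_x$, in particular at $\pm x$ and $\pm(x-1)$. The two identities then show that it is continuous at the points of $\mathcal C_x$ and at their preimages. So $\Phi$ is continuous on $[-x,x]$. For a non-degenerate interval $J=[u,v]\subset[-x,x]$ let
\[ Q(J)=\frac{\Phi(v)-\Phi(u)}{|J|}-p\log_\beta\frac1{|J|}. \]

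\begin{lemma}\label{l:Q}
Let $w\in(-x,x)$. As $s\downarrow0$, the quantity $Q([w,w+s])$ stays bounded if $w$ is finite, and tends to $-\infty$ otherwise.
\end{lemma}

\begin{proof}
Suppose that the interior of $J$ contains no discontinuity, and let $J'$ be the closure of its image. The slope of $\Psi$ is $p$ where the digit is 0 and $p-1$ elsewhere. Hence
\begin{equation}\label{q:Qstep}
Q(J)=\begin{cases}Q(J'),&\text{if the digit on $J$ is }0,\\ Q(J')-1,&\text{otherwise.}\end{cases}
\end{equation}

We first show that $Q$ is bounded above. Neither $x$ nor $x-1$ is finite, so both have infinitely many non-zero digits. Choose $K$ such that $\beta^K\ge2$ and each of them has at least $\log_\beta2$ non-zero digits among its first $K$. Choose $s_0<\frac1\beta$ such that points within $\beta s_0$ of one of $\pm x,\pm(x-1)$ share its first $K$ digits. Let $C$ be an upper bound for $Q$ on intervals of length at least $s_0$. Put $D(J)=|J|(Q(J)-C)$ and $D^*=\sup_J\max\{D(J),0\}$, which is finite.

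Let $|J|<s_0$. If there is no discontinuity inside $J$, then $D(J)\le D^*/\beta$ by \eqref{q:Qstep}. Otherwise there is exactly one, and it cuts $J$ into $J_1$ and $J_2$. By concavity of $s\mapsto s\log\frac1s$,
\[ D(J)\le D(J_1)+D(J_2)+|J|\log_\beta2. \]
The image of $J_i$ has an endpoint at $\pm x$ or $\pm(x-1)$, so \eqref{q:Qstep} can be applied to $J_i$ in $K+1$ successive steps. This gives $D(J_i)\le-|J_i|\log_\beta2+\beta^{-K-1}D^*$. Thus $D(J)\le2\beta^{-K-1}D^*\le D^*/\beta$ in this case too. We conclude that $D^*=0$, that is, $Q\le C$.

By \eqref{q:Qstep}, $Q([0,s])=Q([0,\beta s])$ for $s\le\frac x\beta$. This proves the lemma for $w=0$ and, by \eqref{q:Qstep} again, for every finite $w$.

Suppose $w$ is not finite, and consider the right limits $R^k(w^+)$. They follow the orbit of $w$ until it meets $\mathcal C_x$, and from then on the orbit of $x-1$ or of $-x$. So they never vanish, and the number $\nu_k$ of non-zero digits among the first $k$ digits of $w^+$ tends to infinity. For fixed $k$ and small $s$, \eqref{q:Qstep} gives $Q([w,w+s])\le C-\nu_k$.
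\end{proof}

Call a pair $(I,\delta)$ \emph{flat} if $I$ is a non-empty open interval, both $I$ and $I-\delta$ lie in $(-x,x)$, and $z\mapsto\Phi(z)-\Phi(z-\delta)$ is affine on $I$.

\begin{lemma}\label{l:flat}
\begin{itemize}
\item[(i)] If $(I,\delta)$ is flat, there is $z\in I$ such that $z$ and $z-\delta$ are both finite.
\item[(ii)] For every $c>0$ there is $\theta>0$ such that no flat pair has $|I|\ge c$ and $0<|\delta|\le\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a finite point $z\in I$. The difference $Q([z,z+s])-Q([z-\delta,z-\delta+s])$ is constant for small $s$, so $z-\delta$ is finite by Lemma~\ref{l:Q}.

(ii) If $(I,\delta)$ is flat, so is $(I-\delta,-\delta)$. If the statement fails, we therefore find a fixed interval $I$ and $s_i\downarrow0$ such that $g_i(z)=\Phi(z+s_i)-\Phi(z)$ is affine on $I$ for every $i$. The integral of $g_i$ over each half of $I$ is at most $2s_i\sup|\Phi|$ in absolute value. As $g_i$ is affine, $g_i=O(s_i)$ on $I$. But at a finite point $z\in I$, Lemma~\ref{l:Q} gives $g_i(z)=ps_i\log_\beta\frac1{s_i}+O(s_i)$, a contradiction.
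\end{proof}

\subsection{Points of differentiability}
\begin{lemma}\label{l:blowup}
Suppose that $F$ has a finite derivative at the generic parameter $x_0$. Let $J_n$ be the $n$-cylinder of $x_0$, and suppose that $|J_n|\ge c\beta^{-n}$ for all $n$ in an infinite set. Along a subsequence of this set, $\delta_n(x_0)\to\delta$ and the endpoints of $a_n(J_n)$ converge to those of an open interval $I$. Here $|I|\ge c$ and $(I,\delta)$ is flat for the parameter $x_0$.
\end{lemma}

\begin{proof}
By compactness we may assume that the stated limits exist and that $a_n(x_0)\to z_0$. Then $|I|\ge c$, and $I$ and $I-\delta$ lie in $(-x_0,x_0)$. For $z\in I$ and large $n$, let $x=x_n(z)\in J_n$ be the parameter with $a_n(x)=z$. It is an affine function of $z$, and $\beta^n(x-x_0)\to z-z_0$. Moreover $B(x)\to B(x_0)$, because $\delta_0,\dots,\delta_n$ are constant on $J_n$. Hence
\begin{equation}\label{q:limit}
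\beta^n\big(F(x)-F(x_0)\big)B(x)\longrightarrow F'(x_0)B(x_0)(z-z_0).
\end{equation}
Put $\Psi_x(y)=\kappa_x(y)-F(x_0)y$. By Proposition~\ref{p:AB}, the left side of \eqref{q:limit} equals
\[ \sum_{i<n}\beta^{n-i}\big(\Psi_x(a_i(x))-\Psi_x(\tilde a_i(x))\big)+\sum_{i\ge0}\beta^{-i}\Big(\Psi_x(R_x^iz)-\Psi_x\big(R_x^i(z-\delta_n(x_0))\big)\Big). \]
The first sum is affine in $x\in J_n$, since the digits involved are constant there. So it is affine in $z$. The second sum converges to $\Phi(z)-\Phi(z-\delta)$ whenever the $R_{x_0}$-orbits of $z$ and $z-\delta$ avoid $\mathcal C_{x_0}$, which excludes only countably many $z$. Outside a countable set, $\Phi(z)-\Phi(z-\delta)$ is thus a pointwise limit of affine functions, and so it agrees with an affine function. By continuity it is affine on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Let $x$ be generic with $m(x)=m<\infty$. Then $x$ is an interior point of its $m$-cylinder. On this cylinder $A$ is affine and $B$ is a non-zero constant, so $F=A/B$ is differentiable at $x$.

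For the converse, note that countably many intervals $U$ as in Lemma~\ref{l:count} cover the generic parameters, and fix one of them. Let $Z$ be the Borel set of generic $x\in U\cap\N$ at which $F$ has a finite derivative. Suppose that $\lambda(Z)>0$.

\vskip .2cm
\noindent\emph{Step 1: a forbidden range of distances.} By Lemmas~\ref{l:blowup} and~\ref{l:flat}(ii), for each $x\in Z$ and each sufficiently small $\theta>0$ there is $n_0$ such that
\begin{equation}\label{q:forbidden}
|\delta_n(x)|\notin\Big(\frac\theta\beta,\theta\Big]\qquad\text{whenever $n\ge n_0$ and the $n$-cylinder of $x$ is long.}
\end{equation}
Letting $\theta$ run through the numbers $\frac1i$, we find a set $Z_0\subset Z$ of positive measure on which \eqref{q:forbidden} holds with a common $\theta$ and $n_0$. We may require $\theta\le\frac1{4C_2}$, where $C_2$ is the constant in Step 3, which depends only on $\beta$, $\gamma$ and $C_1$. Choose a density point $x_0\in Z_0$ of $Z_0$ that lies in long cylinders of infinitely many orders.

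\vskip .2cm
\noindent\emph{Step 2: the orbits nearly meet.} Let $J_n$ and $(I,\delta)$ be given by Lemma~\ref{l:blowup} for $x_0$; from now on $n\to\infty$ along that subsequence. By Lemma~\ref{l:flat}(i) there are $z\in I$ and $k$ with $R_{x_0}^k(z)=R_{x_0}^k(z-\delta)=0$. Both orbits avoid $\mathcal C_{x_0}$. So there is $\rho>0$ such that, for large $n$, the interval
\[ J'=\{x\in J_n:|a_n(x)-z|<\rho\}\subset U \]
has length $2\rho\beta^{-n}$, and for $x\in J'$ the first $k$ digits of $a_n(x)$ and $\tilde a_n(x)$ are those of $z$ and $z-\delta$ under $R_{x_0}$. Put $n'=n+k$. Then $J'$ lies in one $n'$-cylinder, and by \eqref{q:delta} the value of $\delta_{n'}$ on it is
\[ \eps_n:=\beta^k\big(\delta_n(x_0)-\delta\big)\longrightarrow0. \]
The interval $J'$ lies within $2\beta^{-n}$ of the density point $x_0$, so
\begin{equation}\label{q:dense}
\lambda(Z_0\cap J')/|J'|\longrightarrow1.
\end{equation}
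In particular $J'$ contains parameters without matching, and $\eps_n\ne0$ for large $n$.

\vskip .2cm
\noindent\emph{Step 3: the orbits separate again.} Define $j$ by $\beta^j|\eps_n|\in(\frac\theta\beta,\theta]$; then $j\to\infty$. For $x\in J'$ we have $\delta_{n'+j}(x)=\beta^j\eps_n$, unless $a_{n'+i}(x)$ and $\tilde a_{n'+i}(x)$ have different digits for some $i<j$. At the first such $i$, the point $a_{n'+i}(x)$ is within $\beta^i|\eps_n|$ of one of the boundedly many points $\pm\frac{x+l}\beta$ with $0\le l\le\beta$.

On an $(n'+i)$-cylinder, the function $a_{n'+i}(x)\mp\frac{x+l}\beta$ has slope at least $(1-\frac1\beta)\beta^{n'+i}$. So the parameters in question occupy a subset of this cylinder of measure at most $C_\beta|\eps_n|\beta^{-n'}$, where $C_\beta$ depends only on $\beta$. By Lemma~\ref{l:count} their total measure in $J'$ is at most
\[ C_\beta|\eps_n|\beta^{-n'}\sum_{i<j}C_1\big(\gamma^i+\beta^{n'+i}|J'|\big)\le C_2\theta\Big(\beta^{-n'}\Big(\frac\gamma\beta\Big)^j+|J'|\Big)\le\Big(\frac14+o(1)\Big)|J'|. \]
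By \eqref{q:short}, the parameters in $J'$ whose $(n'+j)$-cylinder is not long have measure at most $(\frac18+o(1))|J'|$. For large $n$, at least half of $J'$ therefore consists of parameters that violate \eqref{q:forbidden} at time $n'+j$. This contradicts \eqref{q:dense}, so $\lambda(Z)=0$.

\vskip .2cm
If $\beta$ is not an algebraic integer, then $\N=X_\beta$ by \eqref{q:delta}, so $F$ is differentiable almost nowhere. Its variation on every interval is then infinite, since a function of bounded variation is differentiable almost everywhere. A rational algebraic integer is an integer, so the last statement follows from Theorem~\ref{t:reg}(i).
\end{proof}

\end{document}
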